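\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\av}{av}
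\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\ }
\newcommand{\topic}[1]{\par\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title[LDP for the hyperbolic $\Phi^4_3$ model]{Low-Temperature Large Deviations for the Three-Dimensional Renormalised Cubic Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a low-temperature large deviation principle for trajectories of the renormalised cubic wave equation on $\T^3$ started from the $\Phi^4_3$ measure, and of the Wick-ordered wave equation on $\T^2$ with any defocusing odd power. The ultraviolet cutoff may be removed first, or at an arbitrary rate as the temperature vanishes. No local solution theory for the singular equation is used: the proof combines stationarity with a normal form and a downward induction on frequency.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
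\tableofcontents

\section{Introduction \& Statement of Results}

The $P(\phi)_2$ and $\Phi^4_3$ fields are the basic interacting models of constructive quantum field theory \cite{Nelson,GJ}. Together with a white noise velocity, they give a meaning to the Gibbs measure at temperature $\eps$,
\[
 \text{``}\exp(-\eps^{-1}\cE(u,v))\,du\,dv\text{''},\qquad
 \cE(u,v)=\frac12\|u\|_{H^1}^2+\frac12\|v\|_{L^2}^2+\frac1{p+1}\int_{\T^d}u^{p+1},
\]
of the nonlinear wave equation (NLW)
\begin{equation}\label{eq:nlw}
 \partial_t^2u+(1-\Delta)u+u^p=0.
\end{equation}
Samples of these measures are distributions, so the equation has to be renormalised. Heydecker \cite[Theorem 1.1]{Hey} proved for $(d,p)=(2,3)$ that the renormalised trajectories nevertheless obey a large deviation principle (LDP) as $\eps\to0$, whose rate function sees only the classical equation \eqref{eq:nlw}. We extend this theorem to
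\begin{equation}\label{eq:cases}
 (d,p)=(3,3)\qquad\text{and}\qquad d=2,\quad p\ge3\text{ odd}.
\end{equation}
The main case is $d=3$, where both ingredients of the proof in \cite{Hey} are lost. The Gibbs measure is singular with respect to the free field \cite{BG2}, and the solution theory \cite{BDNY} no longer reduces to a continuous function of the Wick powers of a linear wave. Even the Wick cube of the free field fails to exist at a fixed time.

We now define the model. Fix $(d,p)$ as in \eqref{eq:cases}, $s<1-\frac d2$ and $T>0$, and let $0<\eps\le1$. Put $\cH^s=H^s\times H^{s-1}$ and $\cX^s_T=C([-T,T];\cH^s)$. The torus has unit mass, $|n|$ is the maximum norm of $n\in\mathbb Z^d$, and $\jb n^2=1+\sum_i n_i^2$. Let $P_N$ project onto $|n|\le N$, and write $u_N=P_Nu$ and $\cH_N=P_N\cH^0$. For dyadic $N$ set
\[
 \sigma_N=\sum_{|n|\le N}\jb n^{-2},\qquad
 \gamma_N=6\sum_{\substack{n_1+n_2+n_3=0\\ |n_i|\le N}}\prod_{i=1}^3\jb{n_i}^{-2}\quad(d=3),\qquad \gamma_N=0\quad(d=2).
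\]
With $H_j(\cdot\,;\sigma)$ the Hermite polynomials, the renormalised force and potential are
\[
 \cN_N(u)=H_p(u_N;\eps\sigma_N)+\eps^2\gamma_Nu_N,\qquad
 V_N(u)=\int_{\T^d}\frac{H_{p+1}(u_N;\eps\sigma_N)}{p+1}+\frac{\eps^2\gamma_N}2u_N^2 .
\]
Let $\fg^\eps_N$ be the Gaussian measure on $\cH_N$ with density proportional to $\exp(-\|\cdot\|_{\cH^1}^2/2\eps)$. The probability measure $\mu_N^\eps\propto e^{-V_N/\eps}\fg_N^\eps$ is invariant under the Hamiltonian system
\begin{equation}\label{eq:galerkin}
 \partial_t^2u+(1-\Delta)u+P_N\cN_N(u)=0,\qquad U=(u,\partial_tu)\in\cH_N.
\end{equation}
The Gibbs measure $\mu^\eps_\infty$ is the weak limit of $\mu_N^\eps$ on $\cH^s$. For our purposes any weak limit point will do.

An \emph{equilibrium solution with cutoff $N<\infty$} is the solution of \eqref{eq:galerkin} with datum $P_NX$, where $X\sim\mu^\eps_{N'}$ for some $N\le N'\le\infty$. An \emph{equilibrium solution with cutoff $\infty$} is a limit in law in $\cX_T^s$, along a sequence $N\to\infty$, of those with $X\sim\mu_\infty^\eps$. This includes the canonical solutions in $d=2$ \cite{OT}. It also includes the hyperbolic $\Phi^4_3$ dynamics, which Bringmann, Deng, Nahmod and Yue \cite{BDNY} construct as the almost sure limit of the truncated flows. Their theorem is stated at unit temperature. We neither use nor prove uniqueness of the limit, and our results hold for every limit point.

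Let $\Phi_T:\cH^1\to\cX^1_T$ be the solution map of \eqref{eq:nlw}, put $\cE=\infty$ outside $\cH^1$, and define
\begin{equation}\label{eq:rate}
 \cI(U)=\begin{cases}\cE(U(0)),&U(0)\in\cH^1\text{ and }U=\Phi_T(U(0)),\\+\infty,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Trajectory LDP in Dimensions Two and Three]\label{thm:main}
Equilibrium solutions with cutoff $\infty$ exist for every $\eps\in(0,1]$. Let $N_\eps\in2^{\mathbb N}\cup\{\infty\}$ tend to infinity as $\eps\to0$, the choice $N_\eps\equiv\infty$ being allowed, and let $U^\eps$ be any equilibrium solution with cutoff $N_\eps$. Then $U^\eps$ satisfies an LDP on $\cX_T^s$ with speed $\eps^{-1}$ and good rate function $\cI$: for Borel $A\subset\cX_T^s$,
\[
 -\inf_{A^\circ}\cI\le\liminf_{\eps\to0}\eps\log\PP(U^\eps\in A)\le\limsup_{\eps\to0}\eps\log\PP(U^\eps\in A)\le-\inf_{\overline A}\cI .
\]
\end{theorem}

The case $(d,p)=(2,3)$, $N_\eps\equiv\infty$ is \cite[Theorem 1.1]{Hey}. The range of $s$ is optimal, since white noise does not belong to $H^{-d/2}$.

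By \cite[Theorem 1.2]{Hey}, an LDP for the initial data does not in general determine the LDP for the trajectories. Our proof shows that it does under a moment bound on the density.

\begin{theorem}[Trajectory LDP out of Equilibrium]\label{thm:tilt}
Let $U^\eps$ be as in Theorem \ref{thm:main}, and let $\mathbb Q^\eps=\rho^\eps(U^\eps(0))\,\PP$ be probability measures with $\limsup_{\eps\to0}\eps\log\E[\rho^\eps(U^\eps(0))^q]<\infty$ for some $q>1$. Suppose that under $\mathbb Q^\eps$ the data $U^\eps(0)$ satisfy an LDP on $\cH^s$ with good rate function $\cE'$. Then under $\mathbb Q^\eps$ the trajectories satisfy a good LDP on $\cX^s_T$, with rate function \eqref{eq:rate} and $\cE'$ in place of $\cE$.
\end{theorem}

The central step is to replace $\cN_N$ by $\cN_K$ in the time-integrated equation, with $K$ independent of $\eps$ and $N$ and with superexponentially small probability of error. In $d=3$ every increment $\cN_M-\cN_{M/2}$ makes a contribution of the same order at a fixed time. We show that, up to a power-saving error, this increment is the derivative of a small polynomial along the flow truncated at a much higher frequency $L$. The counterterm $\eps^2\gamma_N$ is exactly what this identity requires. The true flow differs from the one truncated at $L$ by the increments above $L$, and these are controlled by induction downwards from $N$.

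\subsection{Literature Review and Discussion}

\topic{Gibbs Dynamics for Wave Equations}
For $d=2$ we refer to Oh--Thomann \cite{OT}. In $d=3$, the Hartree equation was treated in \cite{Bri} and the cubic equation in \cite{BDNY}; see \cite{Liu} for recent work on fractional models. Obtaining solutions from stationarity and compactness goes back to \cite{AC}, and to \cite{BTT} for dispersive equations. Those arguments require the nonlinearity to exist at a fixed time.

\topic{Low-Temperature Limits}
The closest work is \cite{Hey}, from which we take the problem and the form of the rate function. Its proof adapts the method of Hairer--Weber \cite{HW} for the parabolic $\Phi^4_2$ and $\Phi^4_3$ equations. The static LDP for the $\Phi^4_3$ measure is due to Barashkov \cite{Bar}, with a second proof by Klose--Mayorcas \cite{KM}. We rederive it because we need uniformity in the cutoff. Section \ref{sec:var} follows the variational method of Barashkov--Gubinelli \cite{BG}, including their change of drift, in a form suited to sharp cutoffs and small $\eps$.

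\topic{Replacement Estimates and Normal Forms}
Superexponential replacement originates in hydrodynamic large deviations \cite{KOV}, and the scale-by-scale replacement of a time-integrated nonlinearity resembles the second-order Boltzmann--Gibbs principle of \cite{GJara}. There the gain comes from a Dirichlet form. Our dynamics have no noise, and the gain comes from oscillation, through a normal form in the spirit of \cite{Shatah}. Lemma \ref{lem:osc} uses a lattice point count of the kind found in \cite{Bri,BDNY}. For the use of deterministic uniqueness in large deviations of singular equations, see also \cite{GHW}.

\section{Preliminaries}

The scales $J,K,L,M,N$ are dyadic. We write $\Delta_M=P_M-P_{M/2}$, where all objects with index $\frac12$ are zero, and $e_k=e^{ik\cdot x}$, $\|\cdot\|_q=\|\cdot\|_{L^q(\T^d)}$. The projections $P_M$ are uniformly bounded on $L^q$ for $1<q<\infty$. Constants may depend on $d,p,s,T$, but never on $\eps$ or $N$.

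\subsection{Preliminaries on NLW}
The linear wave is $S(t)(u,v)=\cos(t\jb\nabla)u+\jb\nabla^{-1}\sin(t\jb\nabla)v$. In the cases \eqref{eq:cases} the map $u\mapsto u^p$ is locally Lipschitz from $H^1$ to $L^2$. With conservation of energy, this shows that $\Phi_T$ is well defined, continuous, and bounded on bounded sets. The embeddings $L^{6/5}\subset H^{-1}$ and $H^1\subset L^{3(p-1)}$ give
\begin{equation}\label{eq:lip}
 \|u^p-\psi^p\|_{H^{-1}}\lesssim(\|u\|_{H^1}+\|\psi\|_{H^1})^{p-1}\|u-\psi\|_2 .
\end{equation}
Hence, by Gronwall's lemma,
\begin{equation}\label{eq:stab}
 \sup_{\cE(x)\le R}\|\Phi_T(P_Kx)-\Phi_T(x)\|_{\cX^0_T}\le C_RK^{-1}.
\end{equation}

\subsection{Preliminaries on LDP}
All LDPs have speed $\eps^{-1}$. On a Polish space, the LDP with good rate function $I$ is equivalent to $-\eps\log\E e^{-f(X^\eps)/\eps}\to\inf(f+I)$ for all bounded Lipschitz $f$ \cite[Section 1.2]{DE}.

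\begin{lemma}[Approximate Contraction, {\cite[Theorem 4.2.23]{DZ}}]\label{lem:contr}
Let $X^\eps$ satisfy an LDP with good rate function $I$. Let $f_K$ be continuous maps into a metric space which converge to a measurable map $f$, uniformly on each sublevel set of $I$. Suppose that, for all $\eta>0$,
\[
 \lim_{K\to\infty}\limsup_{\eps\to0}\eps\log\PP\big(\operatorname{dist}(Y^\eps,f_K(X^\eps))>\eta\big)=-\infty .
\]
Then $Y^\eps$ satisfies an LDP with good rate function $\inf\{I(x):f(x)=y\}$.
\end{lemma}

Let $F$ be a function on $\cH_N$, depending on $\eps$, $N$, a scale $M$, and possibly other parameters. We write $F\prec M^\alpha$ if for all $\delta,R>0$ there is $M_0$ such that, for all values of the parameters,
\begin{equation}\label{eq:prec}
 \mu_N^\eps(|F|>M^{\alpha+\delta})\le M^{-R/\eps}\qquad(M_0\le M\le N<\infty,\quad 0<\eps\le1).
\end{equation}

\subsection{Preliminaries on Gaussian Fields}
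A Banach-valued random variable $\Psi$ in the Wiener chaos of order at most $j$ satisfies, for $q\ge2$ and $r>0$,
\begin{equation}\label{eq:chaos}
 \|\Psi\|_{L^q(\PP)}\lesssim_j q^{j/2}\|\Psi\|_{L^2(\PP)},\qquad
 \PP\big(\|\Psi\|>r\|\Psi\|_{L^2(\PP)}\big)\lesssim_j e^{-c_jr^{2/j}} .
\end{equation}
See \cite{Janson,HW} for these facts and for Wick's product formula.

The letter $Q$ denotes a nonnegative random variable, changing from line to line, with $\|Q\|_{L^q(\PP)}\le C_q\sqrt\eps$ for all $q<\infty$, uniformly in all scales, frequencies and times. The letter $\delta$ denotes an arbitrarily small positive number, on which constants may depend. By \eqref{eq:chaos} and Bernstein's inequality, a stationary field $\Xi$ of bounded chaos order, with frequencies $O(M)$ and $\E|\Xi(0)|^2\lesssim\eps A^2$, satisfies $\|\Xi\|_\infty\le M^\delta AQ$.

For the rest of this section $d=3$. The function $c_M(n)=\jb n^{-2}\one_{|n|\le M}$ obeys the elementary bounds
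\begin{equation}\label{eq:conv}
 \|c_M\|_{\ell^1}\lesssim M,\qquad c_M*c_M(n)\lesssim\jb n^{-1},\qquad c_M*c_M*c_M\lesssim\log2M .
\end{equation}

\begin{lemma}[Products of Two Wick Powers]\label{lem:two}
Let $M\le L$. Let $X,X'$ be jointly stationary centred Gaussian fields whose Fourier coefficients have variances at most $\eps c_L$, and at most $\eps c_M$ for one of the two fields. Put $\chi(n)=\E[\hat X(n)\hat X'(-n)]$. For a symbol with $|b|\lesssim M^{-2}$, let
\begin{gather*}
 \Xi_{23}=\wick{X^2}\,b(\nabla)\wick{X'^3}-6(\chi*\chi*b)(\nabla)X',\\
 \Xi_{22}=\wick{X^2}\,b(\nabla)\wick{X'^2}-2(\chi*\chi*b)(0),\qquad
 \Xi_{13}=X\,b(\nabla)\wick{X'^3}.
\end{gather*}
Each of these fields satisfies $\E|\hat\Xi(n)|^2\lesssim\eps M^{-2}\log2L$ for all $n$. If $\hat X$ and $b$ are supported in $|n|\le M$, then for $0\le\alpha\le\frac12$,
\[
 \|\Xi_{23}\|_{H^{-3/4}}\le M^{-1/4}L^\delta Q,\qquad\|\Xi_{13}\|_{H^{-\alpha}}\le M^{-\alpha}L^\delta Q .
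\]
\end{lemma}

\begin{proof}
Expand $\wick{X^i}\,b(\nabla)\wick{X'^j}$ by Wick's formula. The terms with two contractions are the ones subtracted. The term with $l\in\{0,1\}$ contractions is a Wick product of $i+j-2l$ fields, whose Fourier kernel is bounded by a multiple of $\|\chi\|_{\ell^1}^l\|b\|_{\ell^\infty}\lesssim M^{l-2}$. Its $n$-th coefficient therefore has variance at most $C\eps M^{2l-4}$ times a convolution of $i+j-2l$ functions $c_L$ or $c_M$. When $l=0$, at least $\min(i,j)$ of these are $c_M$. By \eqref{eq:conv}, the variance is $O(\eps M^{-2}\log 2L)$ for $\Xi_{23}$. For $\Xi_{22}$ and $\Xi_{13}$ it is $O(\eps M^{-3}\log2L+\eps M^{-2}\jb n^{-1})$. Summing over $|n|\le3M$ gives the Sobolev bounds.
\end{proof}

\section{The Gibbs Measure at Low Temperature}\label{sec:static}

\begin{proposition}[Static Estimates]\label{prop:static}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
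\item $\|P_M(u,v)\|_{\cH^0}\prec M^{d/2-1}$. In particular, $(\mu_N^\eps)_N$ is tight on $\cH^s$.
\item If $N_\eps\to\infty$, with the value $\infty$ allowed, then $\mu^\eps_{N_\eps}$ satisfies an LDP on $\cH^s$ with good rate function $\cE$.
\item For every $R$ there is $R'$ such that, for all $\eps$, all finite $N\le N'\le\infty$ and all Borel $A\subset\cH_N$,
\[
 \mu_N^\eps(A)\le e^{-R'/\eps}\quad\Longrightarrow\quad\mu^\eps_{N'}(P_N^{-1}A)\le e^{-R/\eps}.
\]
\end{enumerate}
\end{proposition}

It suffices to treat finite cutoffs. Indeed, put
\[
 \Lambda_N^\eps(f)=-\eps\log\int e^{-f/\eps}\,d\mu_N^\eps .
\]
Part (ii) for all finite sequences says that $\Lambda^\eps_N(f)\to\inf(f+\cE)$ in the joint limit $\eps\to0$, $N\to\infty$, for bounded Lipschitz $f$, and this passes to weak limits. In (iii), the case $N'=\infty$ follows, after increasing $R'$, from outer regularity of $\mu_N^\eps$ and the portmanteau theorem.

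\begin{proof}[Proof of Proposition \ref{prop:static} for $d=2$]
We argue as in \cite[Sections 2--3]{Hey}. Under $\fg_N^\eps$, the variable $V_N/\eps$ has the law of $\eps^{(p-1)/2}\mathcal V_N$, where $\mathcal V_N$ is the potential at unit temperature. We have $\E\mathcal V_N=0$, the sequence $\mathcal V_N$ is Cauchy in $L^2$, and $\sup_N\E e^{-2\mathcal V_N}<\infty$ by Nelson's estimate \cite{Nelson,OT}. Hence the normalising constant of $\mu_N^\eps$ lies in $[1,C]$, and its density is bounded in $L^2(\fg_N^\eps)$. In particular,
\begin{equation}\label{eq:2d}
 \mu_N^\eps(A)\lesssim\fg_N^\eps(A)^{1/2}.
\end{equation}
Together with \eqref{eq:chaos}, this gives (i). For (iii), choose first $r$ and then $R'$ large in
\[
 \mu_{N'}^\eps(P_N^{-1}A)^2\lesssim\fg_N^\eps(A)\lesssim\fg_N^\eps(V_N>r)+e^{r/\eps}\mu_N^\eps(A)\lesssim e^{-cr^{2/(p+1)}/\eps}+e^{(r-R')/\eps}.
\]
For (ii), apply Lemma \ref{lem:contr} to Schilder's theorem and the maps $x=(u,v)\mapsto(P_Kx,\frac1{p+1}\int u_K^{p+1})$. Its hypothesis holds by \eqref{eq:chaos}, applied to $V_N-V_K$ and $(P_N-P_K)x$, because the counterterms in $V_K$ vanish as $\eps\to0$. Thus, under $\fg_{N_\eps}^\eps$, the pair $(x,V_{N_\eps})$ satisfies an LDP with rate $\frac12\|x\|_{\cH^1}^2$ on the graph of $\frac1{p+1}\int u^{p+1}$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} applies by the $L^2$ bound on the density, and gives (ii).
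\end{proof}

\subsection{A Variational Formula in Three Dimensions}\label{sec:var}
Let $d=3$ and $N<\infty$. For $M=2^j\le N$ put $I_M=[j,j+1)$ and $\cJ_M=\jb\nabla^{-1}\Delta_M$, so that $\cJ_M^2$ has symbol $b_M=c_M-c_{M/2}$. Given independent cylindrical Brownian motions $\mathsf B,\mathsf B'$ on $L^2$, define processes starting at zero by
\[
 dW(r)=\sqrt\eps\,\cJ_M\,d\mathsf B(r),\qquad d\xi(r)=\sqrt\eps\,\Delta_M\,d\mathsf B'(r),\qquad r\in I_M .
\]
Their terminal values $(W,\xi)$ have law $\fg_N^\eps$, and $W_M=W(j+1)$. For $r\in I_M$, the Fourier coefficients of $W(r)$ have variances $\eps c^r$, where $c^r=c_{M/2}+(r-j)b_M$. The Wick powers $\WW^i(r)=\wick{W(r)^i}$ are martingales in $r$. We write $\WW^i_M=\wick{W_M^i}$, and define $Y$ by
\[
 \Delta_MY=\int_{I_M}\cJ_M^2\WW^3(r)\,dr,\qquad M\le N .
\]
By \eqref{eq:conv}, for all $J,L$ and every symbol with $|m|\le1$,
\begin{equation}\label{eq:basic}
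\begin{aligned}
 \|W_J\|_\infty&\le J^{1/2+\delta}Q,&\|P_J\WW^2_L\|_\infty&\le J^{1+\delta}Q,\\
 \|P_J\WW_L^3\|_2&\le J^{3/2}L^\delta Q,\qquad&\|m(\nabla)\Delta_JY\|_\infty&\le J^{-1/2+\delta}Q,
\end{aligned}
\end{equation}
and $\|\WW^2(r)\|_\infty\le M^{1+\delta}Q$ for $r\in \overline{I_M}$.

For $r\in I_M$ put $\beta_r=18\,c^r*c^r*b_M=6\,\partial_r(c^r)^{*3}$. Then
\begin{equation}\label{eq:beta}
 \gamma_M-\gamma_{M/2}=\int_{I_M}\beta_r(0)\,dr,\qquad|\beta_r|\lesssim1,\qquad|\beta_r(n)-\beta_r(0)|\lesssim|n|/M .
\end{equation}
For the last bound we may assume $|n|\le M/4$. Then $\|b_M(\cdot+n)-b_M\|_{\ell^1}\lesssim|n|$, and $c^r*c^r\lesssim M^{-1}$ on the support of this difference.

A \emph{control} is a progressively measurable pair $(a,a')$ taking values in the range of $\Delta_M$ on $I_M$. Put $Z=\sum_M\int_{I_M}\cJ_Ma\,dr$ and $g=\int a'\,dr$. The Bou\'e--Dupuis formula \cite{BD,Ust}, \cite[Theorem 2]{BG} states that, for bounded measurable $f$,
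\begin{equation}\label{eq:BD}
 -\eps\log\E e^{-(f+V_N)(W,\xi)/\eps}=\inf_{a,a'}\E\Big[(f+V_N)(W+Z,\xi+g)+\frac12\int\big(\|a\|_2^2+\|a'\|_2^2\big)dr\Big].
\end{equation}
We change variables to
\[
 \ell(r)=a(r)+\cJ_M\big(\WW^3(r)+3\WW^2(r)Z_{M/2}\big),\qquad r\in I_M .
\]
Since $Z_{M/2}$ is determined before $I_M$, one recovers $a$ from $\ell$ by induction on $M$. Define
\[
 \cC=1+\frac14\|Z\|_4^4+\frac12\int\big(\|\ell\|_2^2+\|a'\|_2^2\big)dr,\qquad w=Z+Y,\qquad h=\sum_M\int_{I_M}\cJ_M\ell\,dr .
\]
At fixed $N$, the expectation in \eqref{eq:BD} is finite exactly when $\E\cC<\infty$, and we consider only such controls. The variables $Q$ below never depend on the control.

By Cauchy--Schwarz, $\|(h,g)\|_{\cH^1}^2\le\int(\|\ell\|_2^2+\|a'\|_2^2)$. Moreover,
\begin{equation}\label{eq:wh}
 \Delta_M(w-h)=-3\int_{I_M}\cJ_M^2\big(\WW^2(r)Z_{M/2}\big)dr
\end{equation}
has $L^2$ norm at most $M^{-1+\delta}Q\|Z\|_2$. Hence, for $0\le\alpha<1$,
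\begin{equation}\label{eq:w}
 \|w-h\|_{H^\alpha}\le Q\,\cC^{1/4},\qquad\|w\|_{H^\alpha}\lesssim(1+Q)\,\cC^{(1+\alpha)/4}.
\end{equation}
For the second bound we interpolated between $\|h\|_{H^1}\lesssim\cC^{1/2}$ and $\|h\|_2\lesssim(1+Q)\cC^{1/4}$, which follows from the first.

\begin{lemma}[Renormalised Variational Formula]\label{lem:var}
For bounded measurable $f$,
\[
 \Lambda_N^\eps(f)=\inf_{a,a'}\big\{\E[f(W+Z,\xi+g)+\cC-1]+\mathsf e\big\},\qquad|\mathsf e|\lesssim\sqrt\eps\,(\E\cC)^{15/16},
\]
where the number $\mathsf e$ depends on the control but not on $f$.
\end{lemma}

\begin{proof}
\step{1. Decomposition into Scales}
Write $\doteq$ for equality of expectations up to a constant independent of the control. We have
\[
 V_N(W+Z)\doteq\int\WW_N^3Z+\frac32\WW_N^2Z^2+WZ^3+\frac14Z^4+\frac{\eps^2\gamma_N}2(2WZ+Z^2).
\]
Telescoping in $M$ and using the martingale property,
\begin{align*}
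 \int\WW_N^3Z+\frac32\WW_N^2Z^2&\doteq\sum_M\Big(\int_{I_M}\jb{\ell-a,a}\,dr+\frac32\int\WW_M^2(\Delta_MZ)^2\Big),\\
 \int WZ^3&\doteq\sum_M\int W_M(Z_M^3-Z_{M/2}^3).
\end{align*}
With $m_M=\int(2W_MZ_M+Z_M^2)$, we also have
\[
 \gamma_Nm_N=\sum_M\big((\gamma_M-\gamma_{M/2})m_{M/2}+\gamma_M(m_M-m_{M/2})\big).
\]
Now use $\jb{\ell-a,a}+\frac12\|a\|_2^2=\frac12\|\ell\|_2^2-\frac12\|\ell-a\|_2^2$, the identity in \eqref{eq:beta}, and $Z=w-Y$. Discarding terms which do not involve the control, we obtain
\begin{equation}\label{eq:decomp}
 V_N(W+Z)+\frac12\int\big(\|a\|_2^2+\|a'\|_2^2\big)dr\doteq\cC-1+\sum_{M\le N}\sum_{i=1}^5R^i_M,
\end{equation}
where
\begin{align*}
 R_M^1&=-\int_{I_M}\big\langle3\WW^2(r)\cJ_M^2\WW^3(r)-\eps^2\beta_r(0)W(r),\,w_{M/2}\big\rangle\,dr,\\
 R_M^2&=-\frac12\int_{I_M}\Big(9\|\cJ_M(\WW^2(r)Z_{M/2})\|_2^2-\eps^2\beta_r(0)\|Z_{M/2}\|_2^2\Big)dr,\\
 R_M^3&=\frac32\int\WW_M^2\,\Delta_Mw\,(\Delta_Mw-2\Delta_MY),\\
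 R_M^4&=\int W_M(\Delta_Mw-\Delta_MY)\,\zeta_M,\qquad\zeta_M=Z_M^2+Z_MZ_{M/2}+Z_{M/2}^2,\\
 R_M^5&=\frac{\eps^2\gamma_M}2\int2\Delta_MW\Delta_Mw+(\Delta_MZ)^2 .
\end{align*}

\step{2. The Remainders}
We claim that
\begin{equation}\label{eq:R}
 |R_M^i|\le M^{-1/16+\delta}Q\,\cC^{15/16},\qquad1\le i\le5 .
\end{equation}
By \eqref{eq:basic}, \eqref{eq:w} and $H^{7/8}\subset W^{1/8,4}$, we have, up to factors $C(1+Q)$,
\[
 \|w\|_{H^{3/4}}\le\cC^{7/16},\qquad\|Z\|_{H^{1/4}}\le\cC^{5/16},\qquad\|Z\|_{W^{1/8,4}}\le\cC^{15/32}.
\]
H\"older's inequality, \eqref{eq:basic} and $\gamma_M\lesssim\log 2M$ now give $|R_M^3|+|R_M^5|\le M^{-1/4+\delta}Q\,\cC^{7/8}$.

In $R_M^1$, the field paired with $w_{M/2}$ is $3\Xi_{23}+\eps^2(\beta_r(\nabla)-\beta_r(0))W(r)$, where $X=X'=W(r)$ and $b=b_M$. Its $H^{-3/4}$ norm is at most $M^{-1/4+\delta}Q$ by Lemma \ref{lem:two} and \eqref{eq:beta}.

In $R_M^4$, the term with $w$ is at most $\|W_M\|_\infty\|\Delta_Mw\|_2\|\zeta_M\|_2\le M^{-1/4+\delta}Q\,\cC^{7/16+1/2}$. The product $W_M\Delta_MY$ is an average of fields $\Xi_{13}$, so its $H^{-1/8}$ norm is at most $M^{-1/8+\delta}Q$. This suffices, since $\|\zeta_M\|_{H^{1/8}}\lesssim\|Z\|_{W^{1/8,4}}^2$ by the fractional Leibniz rule.

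The integrand of $R_M^2$ is a quadratic form in $Z_{M/2}$, of norm at most $M^\delta Q$ on $L^2$. Projecting its argument onto $|n|\le M^{1/4}$ therefore costs at most $M^{-1/16+\delta}Q\|Z\|_{H^{1/4}}^2$. Apply Lemma \ref{lem:two} with $b=b_M(\cdot+n)$. It shows that the $(n',n)$ matrix entry of the form equals $\eps^2(\beta_r(n)-\beta_r(0))\one_{n=n'}+9\hat\Xi_{22}(n'-n)$. On $|n|,|n'|\le M^{1/4}$, the first matrix has norm $O(\eps^2M^{-3/4})$, and the second has Hilbert--Schmidt norm at most $M^{3/4-1+\delta}Q$. This proves \eqref{eq:R}. By H\"older's inequality, the double sum in \eqref{eq:decomp} has expectation $O(\sqrt\eps\,(\E\cC)^{15/16})$.

\step{3. Deterministic Controls and Normalisation}
Given $x=(x_0,x_1)\in\cH^1$, choose $\ell=\jb\nabla\Delta_Mx_0$ and $a'=\Delta_Mx_1$ on $I_M$, so that $(h,g)=P_Nx$. By \eqref{eq:wh} and Bernstein's inequality,
\[
 \|\Delta_M(Z-h)\|_4\le\|\Delta_MY\|_4+\lambda_M\|Z_{M/2}\|_4,\qquad\lambda_M=CM^{-5/4}\int_{I_M}\|\WW^2(r)\|_4\,dr .
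\]
By \eqref{eq:chaos}, $\|\lambda_M\|_{L^q(\PP)}\lesssim q\eps M^{-1/4}$. H\"older's inequality, with exponents proportional to $(\log2M)^2$, shows that every moment of $\prod_M(1+\lambda_M)$ is bounded. Also $\sum_M\|\Delta_MY\|_4\le Q$ and $\sum_M\|\Delta_Mx_0\|_4<\infty$. Iterating the last display therefore bounds every moment of $\max_M\|Z_M\|_4$, and summing it gives
\begin{equation}\label{eq:det}
 \E\|Z-P_Nx_0\|_4^4\le C_x\eps^2 .
\end{equation}
Taking $x=0$, the infimum over controls of the expected right side of \eqref{eq:decomp} is at most $C\sqrt\eps$. By Step 2 it is at least $-C\sqrt\eps$. Subtracting \eqref{eq:BD} with $f=0$ from \eqref{eq:BD} proves the lemma.
\end{proof}

\subsection{Consequences of the Variational Formula}
We say that a random variable depending on the control is $\cO(M^\alpha)$ if, for each $\delta>0$, its absolute value is at most $CM^{\alpha+\delta}(1+Q)\cC^C$ for all controls. Such bounds can be multiplied, averaged over a parameter, and summed over $O(\log M)$ terms. The next lemma takes the place of absolute continuity.

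\begin{lemma}[Transfer to the Gibbs Measure]\label{lem:transfer}
If $R\ge1$ and $\mu_N^\eps(A)\ge e^{-R/\eps}$, then some control satisfies $\E\cC\lesssim R$ and $\PP((W+Z,\xi+g)\in A)\ge\frac12$. Consequently, $F(W+Z,\xi+g)=\cO(M^\alpha)$ implies $F\prec M^\alpha$.
\end{lemma}

\begin{proof}
For $f=C_1R\one_{A^c}$ we have $\Lambda_N^\eps(f)\le R$. Lemma \ref{lem:var} provides a control with
\[
 C_1R\,\PP\big((W+Z,\xi+g)\notin A\big)+\tfrac12\E\cC\le R+C,
\]
and we take $C_1$ large. If \eqref{eq:prec} fails, we obtain a control with $\E\cC\lesssim R\log M$ for which $C(1+Q)\cC^C\ge M^{\delta/2}$ has probability at least $\frac12$. For large $M$ this contradicts Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static} for $d=3$]
Part (i) holds because $\|P_M(W+Z,\xi+g)\|_{\cH^0}=\cO(M^{1/2})$.

For (ii), let $f$ be bounded and Lipschitz on $\cH^s$, and note that $\|(W,\xi)\|_{\cH^s}\le Q$. The controls in \eqref{eq:det} give $\limsup\Lambda_{N_\eps}^\eps(f)\le(f+\cE)(x)$ for every $x\in\cH^1$. Conversely, controls which are optimal up to $\eps$ have bounded $\E\cC$. For these, $\|Z-h\|_4\le Q\,\cC^{1/4}$ tends to zero in probability, by \eqref{eq:basic} and \eqref{eq:w}. Hence
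\[
 f(W+Z,\xi+g)+\cC-1\ge(f+\cE)(h,g)-o(1)\ge\inf(f+\cE)-o(1),
\]
where $o(1)$ tends to zero in probability. The left side is bounded below, so $\liminf\Lambda_{N_\eps}^\eps(f)\ge\inf(f+\cE)$.

For (iii), suppose $R\ge1$, $\mu_{N'}^\eps(P_N^{-1}A)>e^{-R/\eps}$ and $\mu_N^\eps(A)\le e^{-R'/\eps}$. Apply Lemma \ref{lem:transfer} at cutoff $N'$, and stop the control at the end of $I_N$. This gives a control for cutoff $N$ which reaches $A$ with probability at least $\frac12$. It has $\E\cC\lesssim R$, since $P_N$ is bounded on $L^4$. By Lemma \ref{lem:var},
\[
 -\log2\le\Lambda_N^\eps(-R'\one_A)\le-R'/2+CR,
\]
which is false when $R'$ is a large multiple of $R$.
\end{proof}

\section{Normal Form and Replacement}\label{sec:nf}

In this section $M\le N<\infty$, $M$ is large, and
\[
 B=10^5,\qquad L=\min(M^B,N),\qquad|k|\le M^{1/4}.
\]
Define the increment of the force, and the derivative along the flow truncated at $L$, by
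\[
 F_k(u)=\int e_{-k}\big(\cN_M(u)-\cN_{M/2}(u)\big),\qquad\cL G=\partial_uG[v]-\partial_vG\big[(1-\Delta)u+\cN_L(u)\big].
\]

\begin{proposition}[Normal Form]\label{prop:nf}
There is a polynomial $G_k$ of degree at most three in $P_M(u,v)$, whose homogeneous parts have norm $O(M^2)$ on $L^2\times L^2$, such that
\[
 |G_k|+|F_k-\cL G_k|\prec M^{-1/512}.
\]
Moreover, $\|P_M\cN_L(u)\|_2\prec M^{3/2}$.
\end{proposition}

\begin{proof}[Proof for $d=2$]
Take $G_k=0$. Under $\fg_N^\eps$, both $F_k$ and $\cN_L$ belong to the $p$-th chaos. Each monomial of $F_k$ contains at least two frequencies of order $M$, so $\E|F_k|^2\lesssim\eps^pM^{-2}\log^pM$. Also $\E\|\cN_L\|_2^2\lesssim\eps^p\log^pM$. Now apply \eqref{eq:chaos} and \eqref{eq:2d}.
\end{proof}

\subsection{Main Estimates}
Let $d=3$. Put $\tau=M^{-31/32}$, write $\av=\tau^{-1}\int_0^\tau dt$, and let
\[
 \cS=\{(n_1,n_2,n_3):n_1+n_2+n_3=k,\ M/2<\max_i|n_i|\le M\},\qquad\omega_i=\jb{n_i}.
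\]

\begin{lemma}[Gain from Time Averaging]\label{lem:osc}
We have $\sum_\cS\prod_i\omega_i^{-2}\lesssim1$ and
\[
 \varrho:=\sum_\cS\prod_i\omega_i^{-2}\,\max_\pm\big|\av e^{it(\pm\omega_1\pm\omega_2\pm\omega_3)}\big|\lesssim M^{-1/128}.
\]
\end{lemma}

\begin{proof}
By symmetry, let $n_1$ be the smallest frequency. Then $\omega_2,\omega_3\gtrsim M$, so the triples with $|n_1|\le A$ have total weight $O(A/M)$. This gives the first claim, and lets us assume $|n_1|>M^{127/128}$ in the second. Phases larger than $H=M^{63/64}$ in modulus contribute $O(1/(\tau H))=O(M^{-1/64})$.

For the other phases, fix $n_1$ and put $z=k-n_1$. Let $r_2,r_3$ be the Euclidean distances of a point of $\mathbb R^3$ from $0$ and from $z$. The unit cubes centred at the remaining $n_2$ lie in a region where $r_2,r_3\lesssim M$ and one of $r_2\pm r_3$ belongs to one of boundedly many intervals of length $O(H)$. The volume element in these coordinates is at most $C|z|^{-1}r_2r_3\,dr_2\,dr_3$. There are thus $O(M^3H/|z|)=O(M^{3-1/128})$ such $n_2$. Multiplying by $M^{-4}\omega_1^{-2}$ and summing over $n_1$ completes the proof.
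\end{proof}

By Lemma \ref{lem:transfer}, we may evaluate all functions at $(u,v)=(W+Z,\xi+g)$. In this subsection $u(t)$ denotes the \emph{linear} evolution:
\[
 u(t)=S(t)(u,v)=X(t)+Z(t),\qquad X(t)=S(t)(W,\xi),\qquad Z(t)=S(t)(w,g)-\cos(t\jb\nabla)Y .
\]
For each $t$, the field $X(t)$ has the law of $W$. Since $L\le M^B$, the bounds \eqref{eq:basic}, \eqref{eq:w} and Sobolev embedding give, uniformly in $t$ and $J\le L$,
\begin{equation}\label{eq:Z}
 \|P_L(w,g)\|_{\cH^1}+J^{1/2}\|\Delta_JZ(t)\|_3+\|P_JZ(t)\|_6+\|P_JZ(t)\|_{H^{1/4}}=\cO(1).
\end{equation}
For an expression depending on a scale $M'$, let $[\,\cdot\,]_{M/2}^M$ be its value at $M'=M$ minus its value at $M'=M/2$. Then
\begin{equation}\label{eq:A}
 F_k(u)=A(u)+\eps^2(\gamma_M-\gamma_{M/2})\hat u(k),\qquad A(u)=\Big[\int e_{-k}H_3(u_{M'};\eps\sigma_{M'})\Big]_{M/2}^M .
\end{equation}

\begin{lemma}[The Cubic Term]\label{lem:cubic}
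We have $\av A(u(t))=\cO(M^{-1/512})$, and $A(u(t))=\cO(M^{1/512})$ uniformly in $t$.
\end{lemma}

\begin{proof}
Suppressing $t$,
\[
 A(u(t))=\Big[\int e_{-k}\big(\wick{X_{M'}^3}+3\,\wick{X_{M'}^2}Z_{M'}+3X_{M'}Z_{M'}^2+Z_{M'}^3\big)\Big]_{M/2}^M .
\]
In Fourier variables, each of the four terms is a sum over $\cS$.

\step{1. Two or Three Factors of $Z$}
Let $Z'=P_{M/8}Z(t)$. If $Z_{M'}$ is replaced by $Z'$, the last two terms contribute zero, by their Fourier supports. By \eqref{eq:Z}, $\|Z_{M'}^3-Z'^3\|_1=\cO(M^{-1/2})$. It remains to consider
\[
 \int X_{M'}(Z_{M'}-Z')\cdot e_{-k}(Z_{M'}+Z').
\]
The part of $Z_{M'}-Z'$ coming from $(w,g)$ is $\cO(M^{-1})$ in $L^2$, and contributes $\cO(M^{-1/2})$. The product of $X_{M'}$ with the part coming from $Y$ is a sum of at most three averages of fields $\Xi_{13}$, and so is $\cO(M^{-1/4})$ in $H^{-1/4}$. The remaining factor is $\cO(M^{1/16})$ in $H^{1/4}$. The total is $\cO(M^{-3/16})$.

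\step{2. One Factor of $Y$ at High Frequency}
Fix a dyadic $J_0\asymp M^{1/256}$. For $J_0<J\le M$, consider the contribution of $\cos(t\jb\nabla)\Delta_JY$ to the second term. Apply Lemma \ref{lem:two} at scale $J$ to the fields $X_{M'}(t)$ and $W(r)$, $r\in I_J$, with $b(n)=\one_{|n|\le M'}\cos(t\jb n)b_J(n)$. Up to an error $J^{-1}\cO(1)$, the contribution is a fixed multiple of
\[
 \eps^2\int_{I_J}\hat W(r,k)\sum_\cS c^r(n_1)c^r(n_2)b_J(n_3)\prod_i\cos(t\omega_i)\,dr .
\]
Its time average is $\varrho\,\cO(1)$. After summing over $J$, we obtain $\cO(M^{-1/256})$.

\step{3. The Remaining Terms}
Write $\hat X(t,n)=\sum_\pm e^{\pm it\jb n}X^\pm(n)$, where $X^\pm(n)$ has variance $O(\eps\jb n^{-2})$. By orthogonality of Wick products, the average of the first term has variance $O(\eps^3\varrho)$.

What remains of $Z(t)$ in the second term is $P_MS(t)(w-Y_{J_0},g)$. Its coefficients have the form $\sum_\pm e^{\pm it\jb n}z^\pm(n)$, with $\|\jb nz^\pm\|_{\ell^2}=J_0^{1/2}\cO(1)$. By Cauchy--Schwarz in $n_3$, the average of its contribution is at most
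\[
 J_0^{1/2}\cO(1)\sum_\pm\bigg(\sum_{n_3}\omega_3^{-2}\Big|\av e^{\pm it\omega_3}\sum_{n_1,n_2:\,(n_1,n_2,n_3)\in\cS}\wick{\hat X(t,n_1)\hat X(t,n_2)}\Big|^2\bigg)^{1/2}.
\]
The sum in parentheses does not depend on the control and has expectation $O(\eps^2\varrho)$. By Lemma \ref{lem:osc}, the total is $(J_0\varrho)^{1/2}\cO(1)=\cO(M^{-1/512})$.

Without time averaging, the same estimates hold with $\varrho$ replaced by $1$. This gives the second claim.
\end{proof}

\begin{lemma}[The Quintic Term]\label{lem:quintic}
We have $\|P_M\cN_L(u)\|_2=\cO(M^{3/2})$. Let $M'\in\{M/2,M\}$ and $\chi(n)=\eps\cos(t\jb n)c_{M'}(n)$, and let $b$ be supported in $|n|\le M$ with $|b|\le M^{-2}$. Then, uniformly in $t$ and $b$,
\[
 \int e_{-k}\,H_2\big(P_{M'}u(t);\eps\sigma_{M'}\big)\,b(\nabla)\cN_L(u)=6(\chi*\chi*b)(k)\,\hat u(k)+\cO(M^{-1/8}).
\]
\end{lemma}

\begin{proof}
\step{1. Expansion of the Force}
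Let $P^\flat$ project onto $|n|\le M^{1/4}$. We claim that
\begin{equation}\label{eq:force}
 P_M\cN_L(u)=P_M\WW_L^3+3P_M(\WW_L^2P^\flat Z)+\cO(M^{7/8})\qquad\text{in }L^2 .
\end{equation}
By \eqref{eq:basic}, the first two terms are $\cO(M^{3/2})$ and $\cO(M)$ in $L^2$, so this implies the first assertion. To prove it, expand
\[
 \cN_L(u)=\WW_L^3+3\WW_L^2Z_L+3W_LZ_L^2+Z_L^3+\eps^2\gamma_Lu_L .
\]
After applying $P_M$, the last two terms are $\cO(M^{1/2})$. Inspection of Fourier supports gives
\begin{equation}\label{eq:prod}
 \|P_M(f_1f_2)\|_2\le\|P_{4M}f_1\|_\infty\|f_2\|_2+\sum_{J\ge8M}\|\Delta_Jf_1\|_\infty\|(1-P_{J/4})f_2\|_2 .
\end{equation}
By \eqref{eq:Z}, $\|(1-P_{J/4})Z_L^2\|_2\lesssim\|(1-P_{J/8})Z_L\|_3\|Z_L\|_6=J^{-1/2}\cO(1)$. Hence $P_M(W_LZ_L^2)=\cO(M^{1/2})$. Next write
\[
 Z_L-P^\flat Z=f_2-\sum_{M<J\le L}\Delta_JY,\qquad f_2=(P_L-P^\flat)w-(P_M-P^\flat)Y .
\]
Here $\|f_2\|_2=\cO(M^{-1/8})$, and $\|(1-P_{J/4})f_2\|_2=J^{-1}\cO(1)$ for $J\ge8M$. Thus \eqref{eq:prod} gives $P_M(\WW_L^2f_2)=\cO(M^{7/8})$. Finally, by Lemma \ref{lem:two} at scale $J$, the $n$-th coefficient of $\WW_L^2\Delta_JY$ has second moment $O(\eps J^{-2}\log2L+\eps\jb n^{-2})$. The second term here accounts for the double contraction. For $J>M$, summing over $|n|\le M$ gives $P_M(\WW_L^2\Delta_JY)=\cO(M^{1/2})$. This proves \eqref{eq:force}.

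\step{2. The Pairing}
Put $X=P_{M'}X(t)$ and $\tilde Z=P_{M'}Z(t)$. The Hermite polynomial equals $\wick{X^2}+2X\tilde Z+\tilde Z^2$, and these terms are $\cO(M)$, $\cO(M^{1/2})$ and $\cO(1)$ in $L^2$. Pair them with \eqref{eq:force}. Since $|b|\le M^{-2}$, Cauchy--Schwarz bounds all but three of the nine products by $\cO(M^{-1/8})$. For these three we use Lemma \ref{lem:two} with $X'=W_L$, whose covariance with $X$ is $\chi$:
\begin{align*}
 \int e_{-k}\,\wick{X^2}\,b(\nabla)\WW_L^3&=6(\chi*\chi*b)(k)\hat W(k)+\cO(M^{-1}),\\
 3\int e_{-k}\,\wick{X^2}\,b(\nabla)(\WW_L^2P^\flat Z)&=3\sum_{|n|\le M^{1/4}}\hat Z(n)\int e_{n-k}\,\wick{X^2}\,b(\nabla+n)\WW_L^2\\
 &=6(\chi*\chi*b)(k)\hat Z(k)+\cO(M^{3/8-1}),\\
 \Big|\int e_{-k}\tilde Z\,X\,b(\nabla)\WW_L^3\Big|&\le\|e_{-k}\tilde Z\|_{H^{1/4}}\|\Xi_{13}\|_{H^{-1/4}}=\cO(M^{-3/16}).
\end{align*}
Here $b(\nabla+n)$ has symbol $b(\cdot+n)$. In the second estimate, the constant subtracted in $\Xi_{22}$ contributes only for $n=k$, and the rest is bounded by Cauchy--Schwarz in $n$. Since $\hat u=\hat W+\hat Z$, the lemma follows.
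\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nf} for $d=3$]
Define
\[
 G_k(u,v)=-\int_0^\tau\Big(1-\frac t\tau\Big)A\big(S(t)(u,v)\big)\,dt .
\]
Bernstein's inequality bounds its homogeneous parts, and $G_k=\cO(\tau M^{1/512})$ by Lemma \ref{lem:cubic}. The linear part of $\cL$ acts on $A(u(t))$ as $d/dt$. Integrating by parts, we find
\begin{equation}\label{eq:LG}
 \cL G_k=A(u)-\av A(u(t))+\int_0^\tau\Big(1-\frac t\tau\Big)\Theta(t)\,dt,
\end{equation}
where
\[
 \Theta(t)=\Big[3\int e_{-k}\,H_2\big(P_{M'}u(t);\eps\sigma_{M'}\big)\,\frac{\sin(t\jb\nabla)}{\jb\nabla}P_{M'}\cN_L(u)\Big]_{M/2}^M .
\]
For $0\le t\le\tau$, the multiplier in $\Theta$ is bounded by $\tau$. Put $\Gamma(t)=6\sum_\cS\prod_i\omega_i^{-2}\cos(t\omega_i)$. Lemma \ref{lem:quintic} and the symmetry of $\cS$ give
\begin{align*}
 \Theta(t)&=18\eps^2\hat u(k)\sum_\cS\frac{\cos(t\omega_1)}{\omega_1^2}\frac{\cos(t\omega_2)}{\omega_2^2}\frac{\sin(t\omega_3)}{\omega_3}+\cO(\tau M^{2-1/8})\\
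 &=-\eps^2\Gamma'(t)\hat u(k)+\cO(\tau M^{2-1/8}).
\end{align*}
Since $\tau^2M^2=M^{1/16}$, the last term of \eqref{eq:LG} equals
\[
 \eps^2\big(\Gamma(0)-\av\Gamma\big)\hat u(k)+\cO(M^{-1/16}).
\]
We have $\hat u(k)=\cO(1)$ and $|\av\Gamma|\lesssim\varrho$. By \eqref{eq:beta},
\[
 \Gamma(0)=\int_{I_M}\beta_r(k)\,dr=\gamma_M-\gamma_{M/2}+O(M^{-3/4}).
\]
The last term of \eqref{eq:LG} thus reproduces the mass counterterm in \eqref{eq:A}. Lemmas \ref{lem:osc} and \ref{lem:cubic} now give $F_k-\cL G_k=\cO(M^{-1/512})$, and Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Replacement along the Flow}
We return to general $(d,p)$. Let $U=(u,v)$ be the stationary solution of the nonlinear system \eqref{eq:galerkin}, with $U(0)\sim\mu_N^\eps$. Put
\[
 D_M(t)=\int_0^t\big(\cN_N(u)-\cN_M(u)\big)dt',\qquad\theta_M=M^{-100pB},\qquad\kappa=\min\Big\{\frac14,\ \frac12\Big(1-\frac d2-s\Big)\Big\}.
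\]

\begin{proposition}[Superexponential Replacement]\label{prop:repl}
There is $K_0$ with the following property. For $K_0\le K\le N<\infty$ and $0<\eps\le1$, outside an event of probability at most $K^{-1/\eps}$, we have for all $K\le M\le N$ and $t,t'\in[-T,T]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\hat D_M(t,k)|\lesssim M^{-1/600}$ for $|k|\le M^{1/4}$;
\item $\|P_M(U(t)-U(t'))\|_{\cH^1}\le M^{-1}$ if $|t-t'|\le\theta_M$;
\item $\|P_MU(t)\|_{\cH^0}\le2M^{d/2-1+\kappa}$, and hence $\|(1-P_K)U\|_{\cX_T^s}\lesssim K^{-\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1. The Good Event}
Write $E_k=F_k-\cL G_k$. Let $\Omega_M$ be the event that
\begin{equation}\label{eq:good1}
 \int_{-T}^T\|v_L\|_2^2\,dt\le M^{4B}
\end{equation}
and that, at every time of the grid $[-T,T]\cap\theta_M\mathbb Z$,
\begin{equation}\label{eq:good2}
\begin{gathered}
 \|u_L\|_2\le M^B,\qquad\|P_MU\|_{\cH^0}\le M^{d/2-1+\kappa},\qquad\|P_M\cN_L(u)\|_2\le M^2,\\
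 \max_{|k|\le M^{1/4}}\big(|G_k(U)|+|E_k(U)|\big)\le M^{-1/600}.
\end{gathered}
\end{equation}
At each time $v_L$ is a truncated white noise of variance $\eps$, so $\E\exp(\|v_L\|_2^2/4\eps)\le e^{CL^3}$. By Jensen's inequality in time, \eqref{eq:good1} fails with probability at most $\exp(CM^{3B}-M^{4B}/(8T\eps))$. The number of conditions in \eqref{eq:good2} is polynomial in $M$. Stationarity and Propositions \ref{prop:static}(i) and \ref{prop:nf} therefore give $\PP(\Omega_M^c)\le M^{-2/\eps}$ for large $M$. We work on $\bigcap_{K\le M\le N}\Omega_M$, whose complement has probability at most $K^{-1/\eps}$. The rest of the argument is deterministic.

\step{2. The Induction Hypothesis}
We prove, by downward induction on $M$, that
\begin{equation}\label{eq:ind}
 \sup_{|t|\le T}\ \max_{|k|\le M^{1/4}}\Big|\int_0^tF_k(u)\,dt'\Big|\le(4+3T)M^{-1/600}.
\end{equation}
Summing \eqref{eq:ind} over the scales above $M$ gives (a). Suppose that \eqref{eq:ind} holds at all scales in $(M,N]$. If $L=N$, then $D_L=0$; this covers the start of the induction. Otherwise $L=M^B$, and (a) is available at scale $L$, so that $\|P_MD_L\|_2\lesssim M^{3/2-B/600}$. In both cases, if $K_0$ is large,
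\begin{equation}\label{eq:DL}
 \sup_{|t|\le T}\|P_MD_L(t)\|_2\le M^{-100}.
\end{equation}

\step{3. From the Grid to All Times}
Let $|t-t'|\le\theta_M$. By \eqref{eq:good1}, $\|u_L(t)-u_L(t')\|_2\le M^{(2-50p)B}$. With \eqref{eq:good2} and Bernstein's inequality, this gives $\|u_L\|_\infty\lesssim M^{5B/2}$ at all times. Consequently each of $\cN_L(u)$, $\cN_M(u)$ and $\cN_{M/2}(u)$ changes by at most $M^{-B}$ in $L^2$ between $t$ and $t'$.

The corrected velocity $\tilde v=P_M(v+D_L)$ solves
\begin{equation}\label{eq:vtilde}
 \partial_t\tilde v=-P_M\big((1-\Delta)u+\cN_L(u)\big),
\end{equation}
and the right side is $O(M^3)$ in $L^2$ at all times. By \eqref{eq:DL},
\[
 \|\tilde v(t)-v_M(t')\|_2+\|v_M(t)-v_M(t')\|_2\lesssim M^{-100}.
\]
This proves (b) and (c) at scale $M$.

The functions $G_k$ and $\cL G_k$ are polynomials in $(u_M,v_M,P_M\cN_L(u))$. They have Lipschitz constant $O(M^{10})$ on the set where these arguments are $O(M^2)$ in $L^2$. Comparing with a neighbouring grid time, we conclude that at every $t\in[-T,T]$,
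\begin{equation}\label{eq:alltimes}
 |G_k(u,\tilde v)|+|E_k(u,\tilde v)|\le2M^{-1/600},\qquad\big|\partial_uG_k(u,\tilde v)[P_MD_L]\big|\le M^{-1}.
\end{equation}

\step{4. Closing the Induction}
By \eqref{eq:vtilde} and $\partial_tu_M=\tilde v-P_MD_L$,
\[
 F_k(u)=\frac d{dt}G_k(u,\tilde v)+E_k(u,\tilde v)+\partial_uG_k(u,\tilde v)[P_MD_L].
\]
Integrating and using \eqref{eq:alltimes} gives \eqref{eq:ind}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tilt}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{1. Existence}
An event concerning a solution of \eqref{eq:galerkin} is a Borel set of initial data in $\cH_N$. Proposition \ref{prop:static}(iii) therefore applies to the exceptional event of Proposition \ref{prop:repl}. Fix $\eps$, and take data $P_NX$ with $X\sim\mu_\infty^\eps$. Then (b) and (c) hold with a probability tending to one as $K\to\infty$, uniformly in $N\ge K$. On this event, $U$ is within $O(K^{-\kappa})$ in $\cX_T^s$ of a piecewise linear interpolation of $P_KU$ on a fixed grid of mesh at most $\theta_K$. These interpolations lie in a compact set depending only on $K$. The laws are therefore tight, and limit points exist.

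\step{2. An Energy Bound}
Let $U$ be the stationary solution with cutoff $N<\infty$. Fix $R$, and fix $K\ge K_0$ with $\log K\ge R$. The set $\{\|P_Kx\|_{\cH^1}^2\ge2R\}$ is closed in $\cH^s$, and $\cE\ge R$ on it. Apply Proposition \ref{prop:static}(ii) at each of the finitely many times in $[-T,T]\cap\theta_K\mathbb Z$, and then use (b). We obtain an event $\Omega$ on which the conclusions of Proposition \ref{prop:repl} hold together with
\begin{equation}\label{eq:energy}
 \sup_{|t|\le T}\|P_KU(t)\|_{\cH^1}\le\sqrt{2R}+1,
\end{equation}
and for which $\limsup\eps\log\PP(\Omega^c)\le-R$ in the joint limit $\eps\to0$, $N\to\infty$.

\step{3. Comparison with the Classical Flow}
We work on $\Omega$. Let $\Psi=(\psi,\partial_t\psi)=\Phi_T(P_KU(0))$, which is bounded by $C_R$ in $\cX^1_T$. Let $P'$ project onto $|n|\le K'=K^{1/2000}$. By (a),
\[
 \|P'D_K(t)\|_2\lesssim K^{3/4000-1/600}\le1/K' .
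\]
The function $y=(y_0,y_1)=P'(U-\Psi)+(0,P'D_K)$ vanishes at $t=0$ and solves
\[
 \partial_ty_0=y_1-P'D_K,\qquad\partial_ty_1=-(1-\Delta)y_0-P'\big(\cN_K(u)-\psi^p\big).
\]
By \eqref{eq:energy},
\[
 \|P_KU-\Psi\|_{\cH^0}\le\|y\|_{\cH^0}+C_R/K',\qquad\|\cN_K(u)-u_K^p\|_2\le C_{K,R}\,\eps .
\]
The linear flow is an isometry of $\cH^0$. Duhamel's formula, \eqref{eq:lip} and Gronwall's lemma thus give $\|y\|_{\cX^0_T}\le C_R/K'+C_{K,R}\,\eps$. With (c), we conclude that
\[
 \|U-\Psi\|_{\cX_T^s}\le CK^{-\kappa}+C_R/K'+C_{K,R}\,\eps\qquad\text{on }\Omega .
\]
Since $R$ was arbitrary, for every $\eta>0$ we have
\begin{equation}\label{eq:approx}
 \lim_{K\to\infty}\ \limsup_{\eps\to0,\ N\to\infty}\eps\log\PP\big(\|U-\Phi_T(P_KU(0))\|_{\cX_T^s}>\eta\big)=-\infty .
\end{equation}
By Proposition \ref{prop:static}(iii), \eqref{eq:approx} holds uniformly over all equilibrium solutions with finite cutoff $N$. The event in \eqref{eq:approx} is open in $\cX_T^s$. By the portmanteau theorem, the estimate therefore extends to all equilibrium solutions with cutoff $\infty$.

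\step{4. Conclusion}
The data $U^\eps(0)$ satisfy an LDP on $\cH^s$ with rate $\cE$. Indeed, Proposition \ref{prop:static}(ii) also holds on $\cH^{s'}$ for $s<s'<1-\frac d2$, and $1-P_{N}$ has norm at most $N^{s-s'}$ from $\cH^{s'}$ to $\cH^s$. The projection $P_{N_\eps}$ thus produces an exponentially equivalent family.

Apply Lemma \ref{lem:contr} with $f_K=\Phi_T\circ P_K$, and with $f=\Phi_T$ on $\cH^1$ and $f=0$ elsewhere. Its hypotheses are \eqref{eq:stab} and \eqref{eq:approx}. The resulting good rate function is $\inf\{\cE(x):x\in\cH^1,\ \Phi_T(x)=U\}=\cI(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
For small $\eps$, H\"older's inequality gives $\mathbb Q^\eps(A)\le e^{C/\eps}\PP(A)^{1-1/q}$ for every event $A$. Hence \eqref{eq:approx} holds for $U^\eps$ under $\mathbb Q^\eps$. Applying the same inequality to shrinking balls of initial data gives $\cE'\ge(1-1/q)\cE-C$. Each sublevel set of $\cE'$ is therefore contained in a sublevel set of $\cE$, where \eqref{eq:stab} applies. Lemma \ref{lem:contr} completes the proof.
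\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} S. Albeverio and A. B. Cruzeiro, Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids, \emph{Comm. Math. Phys.} 129 (1990).
\bibitem{Bar} N. Barashkov, \emph{A variational approach to Gibbs measures on function spaces}, PhD thesis, Universit\"at Bonn, 2022.
\bibitem{BG} N. Barashkov and M. Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020); arXiv:1805.10814.
\bibitem{BG2} N. Barashkov and M. Gubinelli, The $\Phi^4_3$ measure via Girsanov's theorem, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).
\bibitem{Bri} B. Bringmann, Invariant Gibbs measures for the three-dimensional wave equation with a Hartree nonlinearity II: Dynamics, \emph{J. Eur. Math. Soc.} 26 (2024).
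\bibitem{BDNY} B. Bringmann, Y. Deng, A. R. Nahmod and H. Yue, Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation, \emph{Invent. Math.} 236 (2024); arXiv:2205.03893.
\bibitem{BTT} N. Burq, L. Thomann and N. Tzvetkov, Remarks on the Gibbs measures for nonlinear dispersive equations, \emph{Ann. Fac. Sci. Toulouse Math.} 27 (2018).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{GHW} B. Gess, D. Heydecker and Z. Wu, Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality, arXiv:2311.02223.
\bibitem{GJ} J. Glimm and A. Jaffe, Positivity of the $\phi^4_3$ Hamiltonian, \emph{Fortschr. Phys.} 21 (1973).
\bibitem{GJara} P. Gon\c calves and M. Jara, Nonlinear fluctuations of weakly asymmetric interacting particle systems, \emph{Arch. Ration. Mech. Anal.} 212 (2014).
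\bibitem{HW} M. Hairer and H. Weber, Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{Hey} D. Heydecker, Low-temperature large deviations for the two-dimensional Wick-ordered cubic wave equation, arXiv:2609.08829.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{KM} T. Klose and A. Mayorcas, Large deviations of the $\Phi^4_3$ measure via stochastic quantisation, arXiv:2402.00975.
\bibitem{Liu} R. Liu, Weak universality of global dynamics for the fractional hyperbolic $\Phi^4_3$-model, arXiv:2610.15135.
\bibitem{Nelson} E. Nelson, A quartic interaction in two dimensions, in \emph{Mathematical Theory of Elementary Particles}, MIT Press, 1966.
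\bibitem{OT} T. Oh and L. Thomann, Invariant Gibbs measures for the 2-$d$ defocusing nonlinear wave equations, \emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020).
\bibitem{Shatah} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{Ust} A. S. \"Ust\"unel, Variational calculation of Laplace transforms via entropy on Wiener space and applications, \emph{J. Funct. Anal.} 267 (2014).
\end{thebibliography}

\end{document}
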